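\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalphabetic}{Theorem}
\renewcommand{\thetheoremalphabetic}{\Alph{theoremalphabetic}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\grc}{grc}
\DeclareMathOperator{\mrc}{mrc}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Trop}{Trop}
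\DeclareMathOperator{\val}{val}
\DeclareTextFontCommand{\term}{\bfseries\em}

\begin{document}

\title{Root bounds of vertical systems using row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic number of complex zeros of an augmented vertically parametrized system is a tropical intersection number, and the positive intersection points bound the maximal number of positive zeros from below. Feliu, Helminck, Henriksson, Ren, Schr\"oter and Telek derived these results from the transverse intersection theorem of tropical geometry and from a real analog of it. We prove both results by one direct argument that needs neither theorem. Row reduction attaches a binomial system to each intersection point, and the triangle inequality shows that these systems account for every zero. The implicit function theorem then counts the complex and the positive zeros together.
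\end{abstract}

\maketitle

\section{Introduction}

\noindent Bernstein's theorem \cite{Ber75} counts the zeros in $(\CC^*)^n$ of a sparse polynomial system with independent generic coefficients. Huber and Sturmfels \cite{HS95} proved it by deforming the system until it breaks into binomial systems, which can be solved by hand. We give an equally direct argument for systems in which the coefficients of a monomial in different equations may be linearly related.

We consider square \term{augmented vertically parametrized systems}
\begin{equation}\label{eq:F}
F=\big(Cx^M,\ Lx-b\big)\in\CC[a,b][x^\pm]^n ,
\end{equation}
with parameters $a=(a_1,\dots,a_m)$ and $b=(b_1,\dots,b_d)$. The columns of $M\in\ZZ^{n\times r}$ are the exponents of the monomials in $x^M$, and $L\in\CC^{d\times n}$ has rank $d$. The matrix $C\in\CC[a]^{(n-d)\times r}$ has generic rank $n-d$ and is \term{vertical}: its entries are linear forms in $a$, and each $a_i$ occurs in exactly one column. Our running example, which differs from \cite[(1.2)]{FHHRST26} by a sign, has $d=0$ and
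\begin{equation}\label{eq:running}
C=\begin{bmatrix}2a_1&a_2&-3a_3&3a_4\\0&a_2&-2a_3&3a_4\end{bmatrix},\qquad
M=\begin{bmatrix}2&1&3&3\\0&1&2&3\end{bmatrix}.
\end{equation}

For $d=0$, Helminck and Ren \cite{HR22} expressed the generic number of zeros as a tropical intersection number, using tropical flatness and Berkovich spaces, and Rose and Telek \cite{RT24} gave a tropical lower bound for positive zeros. Formulas in terms of generalized mixed volumes are due to Esterov \cite{Est24}, to Kaveh, Khovanskii and Spink \cite{KKS25}, and to Checa \cite{Che26}. The following two results are the main theorems of Feliu, Helminck, Henriksson, Ren, Schr\"oter and Telek \cite{FHHRST26}. In both, $\mathcal B$ is the explicit Zariski open set of parameters recalled in Section~\ref{subsec:homogeneous}.

\begin{theoremalphabetic}[Theorems~\ref{thm:main}(i) and~\ref{thm:pure}]
For every $(a,b)\in\mathcal B$, the tropical intersection number
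\[
\rowspan[\,M\mid\id_n\,]\cdot\Trop(\langle C_ay,\,Lx-b\rangle)
\]
equals the maximal number of nondegenerate zeros in $(\CC^*)^n$ of a specialization of $F$. If $d=0$ and $M$ has rank $n$, this number is $\deg(\phi_M)\big(\rowspan(M)\cdot\Trop(\langle C_ay\rangle)\big)$, where $\phi_M(x)=x^M$.
\end{theoremalphabetic}

\begin{theoremalphabetic}[Theorem~\ref{thm:main}(ii)]
Let $F$ be real and $(a,b)\in\mathcal B\cap(\RR^m_{>0}\times\RR^d)$. Let $h\in\RR^r$ be such that $\rowspan[\,M\mid\id_n\,]+(h,\mathbf 0_n)$ meets $\Trop(\langle C_ay,Lx-b\rangle)$ transversely. Then some specialization of $F$ in $\RR^m_{>0}\times\RR^d$ has at least
\[
\#\big((\rowspan[\,M\mid\id_n\,]+(h,\mathbf 0_n))\cap\Trop^+(\langle C_ay,\,Lx-b\rangle)\big)
\]
nondegenerate positive zeros.
\end{theoremalphabetic}

The proof of Theorem~A in \cite{FHHRST26} rests on the transverse intersection theorem with multiplicities \cite{BJSST07,OP13}. It also uses the generic nondegeneracy of vertical systems \cite{FHP25} and the tropicalization of zero-dimensional ideals over the Puiseux series. Theorem~B is proved there by a second argument, from the real transverse intersection theorem of \cite{RT24} and the Tarski--Seidenberg principle.

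We use none of these results. We scale the monomials by powers of a small real number $t$, sort them by size, and row reduce the equations in that order. At a transverse intersection point, a dimension count shows that each row has exactly two dominant terms (Lemma~\ref{lem:binomial}). The triangle inequality, applied to the rows, shows that every zero belongs to one of the intersection points (Lemma~\ref{lem:location}). It remains to count the complex and positive zeros of binomial systems. Beyond linear algebra and basic facts on polyhedra, we need only the implicit function theorem and the standard fact that the maximal root count is attained generically.

Several ingredients have appeared before. The rescaling is that of \cite{HS95} and of Viro's method \cite{Stu94,BSS18}. Lemma~\ref{lem:graph} is the local parametrization of tropical linear spaces from \cite[Theorem~4.2]{FS05} and \cite[Theorem~2.6]{Rin13}, and the polyhedral step in Lemma~\ref{lem:location} is a case of Hoffman's error bound \cite{Hof52}; we prove both. The closest work is that of Helminck, Henriksson and Ren \cite[Lemma~4.4, Theorem~4.6]{HHR24}. Using general results on tropical varieties, they show that generic purely vertical systems have binomial initial ideals, computable from the linear part. Row reduction by weight is also Esterov's \emph{cancellation} \cite{Est24}, and his patchworking theorem gives exact real root counts for extreme parameters \cite[Section~5]{Est25}, \cite[Section~3.2]{EMM26}. Our contribution is a short self-contained proof, in which the binomial systems, the multiplicities and the absence of further zeros are all read off from echelon forms.

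Section~\ref{sec:systems} fixes the definitions, and Section~\ref{sec:bounds} contains the proof.

\section{Parametrized systems and tropical intersections}\label{sec:systems}

\subsection{Preliminaries}\label{subsec:preliminaries}
We begin with notation and three standard facts.

\smallskip
\noindent\textbf{Notation.}
We write $\star$ for the componentwise product, $[N]=\{1,\dots,N\}$, and $t^h=(t^{h_1},\dots,t^{h_N})$. The $j$-th column of a matrix $E$ is $E_j$, and an index set used as a subscript selects columns or coordinates. For a subspace $V\subseteq\RR^N$, we put $V_\ZZ=V\cap\ZZ^N$. Zeros are always taken in the torus. A zero of a square system is \term{nondegenerate} if the Jacobian matrix is invertible there.

\smallskip
\noindent\textbf{Root counts.}
The \term{generic root count} $\grc(F)$ is the maximal number of nondegenerate zeros of a specialization $F_{a,b}$. By the parameter continuation theorem \cite[Theorem~7.1.1]{SW05}, this maximum is attained on a nonempty Zariski open set of parameters, and hence somewhere in every nonempty Euclidean open set. For real $F$, we let $\mrc_{>0}(F)$ be the maximal number of nondegenerate zeros of $F_{a,b}$ in $\RR^n_{>0}$ for $(a,b)\in\RR^m_{>0}\times\RR^d$.

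\smallskip
\noindent\textbf{Monomial maps.}
Let $E\in\ZZ^{n\times N}$ have rank $n$. By the Smith normal form, monomial changes of coordinates turn $\phi_E\colon x\mapsto x^E$ into $x\mapsto(x_1^{e_1},\dots,x_n^{e_n},1,\dots,1)$ with all $e_i\geq1$. Thus $\phi_E$ is an unramified covering of its image, of degree
\[
\deg(\phi_E)=e_1\cdots e_n=[\,\rowspan(E)_\ZZ:E^\top\ZZ^n\,].
\]
On $\RR^n_{>0}$, logarithms identify $\phi_E$ with the injective linear map $E^\top$. In particular, if $D\in\ZZ^{n\times n}$ is nonsingular and $c\in(\CC^*)^n$, then the system $\xi^D=c$ has $[\ZZ^n:D^\top\ZZ^n]$ zeros, all nondegenerate. Exactly one of them is positive if $c\in\RR^n_{>0}$, and none is otherwise.

\smallskip
\noindent\textbf{Perturbation of zeros.}
Let $\Omega\subseteq(\CC^*)^n$ be compact, and let $g$ be a square system whose zeros in $\Omega$ are nondegenerate and interior to $\Omega$. Let $g'$ be a sufficiently small perturbation of $g$, with monomials from a fixed finite set. Then $g'$ has as many zeros in $\Omega$ as $g$, and they are nondegenerate. Indeed, the implicit function theorem gives exactly one zero in a small open ball around each zero of $g$, and $\|g\|$ is bounded away from $0$ on the rest of $\Omega$. If $g$ and $g'$ are real, they also have equally many positive zeros in $\Omega$: a ball with positive center is stable under conjugation, so its unique zero is real and hence positive, while the other balls miss $\RR^n_{>0}$.

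\subsection{Tropical intersection numbers}\label{subsec:tropical}
Let $\KK$ be the field of complex Puiseux series in $\tau$, and let $\val$ send a nonzero series to its lowest exponent. For an ideal $I$ in $N$ variables, $\Trop(I)\subseteq\RR^N$ is the closure of the set of vectors $\val(z)$, where $z$ runs over the zeros of $I$ in $(\KK^*)^N$. For real $I$, the set $\Trop^+(I)$ is defined in the same way from the zeros whose coordinates are real series with positive leading coefficients.

If $I$ is generated by $n$ independent affine forms over $\CC$, then $\Sigma=\Trop(I)$ is empty or a rational fan of dimension $N-n$, whose maximal cones carry multiplicity one \cite[Chapter~4]{MS15}. Let $V\subseteq\RR^N$ be a rational subspace of dimension $n$, also with multiplicity one. A translate $V+h$ meets $\Sigma$ \term{transversely} if each intersection point $w$ lies in the relative interior of a cone whose linear span $T$ satisfies $T+V=\RR^N$. Such a cone has dimension $N-n$, so
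\begin{equation}\label{eq:transverse}
\Sigma\text{ coincides with }T\text{ near }w,\qquad\text{and}\qquad T\oplus V=\RR^N.
\end{equation}
Each such cone contains only one intersection point, so the intersection is finite. We set
\[
\mult(w)=[\ZZ^N:T_\ZZ+V_\ZZ],\qquad \deg\big((V+h)\cap\Sigma\big)=\sum_{w\in(V+h)\cap\Sigma}\mult(w).
\]
The intersection is transverse whenever $h$ avoids the finitely many proper subspaces of the form $\Span(\sigma)+V$ with $\sigma$ a cone of $\Sigma$. The \term{intersection number} $V\cdot\Sigma$ is the degree obtained from a small transverse translation \cite[Section~3.6]{MS15}.

For a matrix $A$, we abbreviate $\Trop(\langle Az\rangle)$ to $\Trop(A)$, and likewise for $\Trop^+$.

\subsection{The homogeneous form of an augmented system}\label{subsec:homogeneous}
For $F$ as in \eqref{eq:F}, put $I^\lin_{a,b}=\langle C_ay,Lx-b\rangle$, $N=r+n+1$, and
\begin{equation}\label{eq:AE}
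A_{a,b}=\begin{bmatrix}C_a&0&0\\0&L&-b\end{bmatrix}\in\CC^{n\times N},\qquad E=[\,M\mid\id_n\mid\mathbf 0_n\,]\in\ZZ^{n\times N}.
\end{equation}
Two $n\times N$ matrices of rank $n$ have the \term{same matroid} if the same maximal minors vanish. The \term{generic matroid locus} $\mathcal B$ consists of those $(a,b)$ at which only the identically zero maximal minors of $A_{a,b}$ vanish. It is Zariski open, and the matrices $A_{a,b}$ with $(a,b)\in\mathcal B$ all have rank $n$ and the same matroid.

For $h\in\RR^r$ and $t>0$, define $\eta(t^h)\in\RR^m_{>0}$ by $\eta(t^h)_i=t^{h_k}$ when $a_i$ occurs in column $k$ of $C$. Since $C$ is vertical,
\begin{equation}\label{eq:scaling}
F_{a\star\eta(t^h),\,b}(x)=A_{a,b}\big(t^{(h,\mathbf 0_n,0)}\star x^E\big).
\end{equation}
The zeros of $A_{a,b}z$ are the multiples of the vectors $(y,x,1)$ with $(y,x)$ a zero of $I^\lin_{a,b}$. Hence
\[
\Trop(A_{a,b})=\big(\Trop(I^\lin_{a,b})\times\{0\}\big)+\RR(1,\dots,1),
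\]
and likewise for $\Trop^+$. As $\ZZ^N=(\ZZ^{r+n}\times\{0\})\oplus\ZZ(1,\dots,1)$, the map $w\mapsto(w,0)$ identifies
\begin{equation}\label{eq:identification}
\begin{gathered}
\big(\rowspan[\,M\mid\id_n\,]+(h,\mathbf 0_n)\big)\cap\Trop(I^\lin_{a,b})\\
\text{with}\quad\big(\rowspan(E)+(h,\mathbf 0_n,0)\big)\cap\Trop(A_{a,b}),
\end{gathered}
\end{equation}
preserving transversality, multiplicities and membership in $\Trop^+$.

\section{Bounds via row reduction}\label{sec:bounds}

Until the end of Section~\ref{subsec:location}, let $A\in\CC^{n\times N}$ and $E\in\ZZ^{n\times N}$ be arbitrary matrices of rank $n$. Put $V=\rowspan(E)$, and let $h\in\RR^N$ be such that $V+h$ meets $\Trop(A)$ transversely. We parametrize $V+h$ bijectively by $w(u)=h+E^\top u$, so the intersection points correspond to the finite set
\[
S=\{v\in\RR^n\mid w(v)\in\Trop(A)\}.
\]
In view of \eqref{eq:scaling}, we count the zeros of
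\[
G(x)=A'(t^h\star x^E)
\]
for $(A',t)$ \term{near} $(A,0)$. By this we mean that $A'$ has the same matroid as $A$, that $0<t<1$, and that $\|A'-A\|+t$ is sufficiently small.

\subsection{Echelon forms}
Order the columns of $A$ by a total order $\prec$ on $[N]$. The reduced row echelon form rewrites $Az=0$ as
\begin{equation}\label{eq:echelon}
z_i=\sum_{j\in J_i}c_{ij}z_j\qquad(i\in P).
\end{equation}
Here $P$ is the set of the $n$ pivots, each $J_i$ is a subset of $J=[N]\setminus P$, and $c_{ij}\neq0$ and $i\prec j$ for all $j\in J_i$. We say that $\prec$ \term{sorts} $w\in\RR^N$ if $i\prec j$ implies $w_i\leq w_j$.

The set $P$ is the lexicographically first one with $\det A_P\neq0$, and by Cramer's rule the coefficient of $z_j$ in row $i$ is $\pm\det A_{(P\setminus\{i\})\cup\{j\}}/\det A_P$. Hence $A'$ gives the same sets $P$ and $J_i$, with coefficients $c'_{ij}$ that tend to $c_{ij}$ as $A'\to A$. If some $J_i$ is empty, then $\Trop(A)$ is empty, $G$ has no zeros, and Theorem~\ref{thm:count} below is trivial. We therefore assume that no $J_i$ is empty, for any order.

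\begin{lemma}[Tropical echelon form]\label{lem:graph}
Every $w\in\RR^N$ with
\begin{equation}\label{eq:graph}
w_i=\min_{j\in J_i}w_j\qquad\text{for all }i\in P
\end{equation}
lies in $\Trop(A)$. Conversely, every $w\in\Trop(A)$ that is sorted by $\prec$ satisfies \eqref{eq:graph}.
\end{lemma}

\begin{proof}
Rational points are dense among the solutions of \eqref{eq:graph}, so for the first claim we may take $w$ rational. Put $z_j=\lambda_j\tau^{w_j}$ for $j\in J$, and define the other $z_i$ by \eqref{eq:echelon}. The coefficient of $\tau^{w_i}$ in $z_i$ is a nonzero linear form in $\lambda$, so $\val(z)=w$ for generic $\lambda\in\CC^J$.

For any solution $z\in(\KK^*)^N$ of \eqref{eq:echelon}, the minimum of $\val(z)$ on $\{i\}\cup J_i$ is attained at least twice. This condition is closed, so it holds for all $w\in\Trop(A)$. If $\prec$ sorts $w$, the minimum is $w_i$, which gives \eqref{eq:graph}.
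\end{proof}

\subsection{The binomial system of an intersection point}
We next show that transversality rules out ties in \eqref{eq:graph}.

\begin{lemma}[Binomial systems]\label{lem:binomial}
Let $w\in(V+h)\cap\Trop(A)$, and let $\prec$ sort $w$.
\begin{enumerate}[label=(\roman*)]
\item For each $i\in P$, the minimum in \eqref{eq:graph} is attained at a single index $j(i)\in J_i$.
\item The system
\begin{equation}\label{eq:binomial}
\xi^{E_i}=c_{ij(i)}\,\xi^{E_{j(i)}}\qquad(i\in P)
\end{equation}
has exactly $\deg(\phi_E)\mult(w)$ zeros, all nondegenerate.
\item For real $A$, it has one positive zero if $w\in\Trop^+(A)$, and none otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equations \eqref{eq:graph} define the graph $\Gamma$ of a continuous map $\RR^J\to\RR^P$, and $w\in\Gamma\subseteq\Trop(A)$ by Lemma~\ref{lem:graph}. Near $w$, the graph therefore lies in the subspace $T$ of \eqref{eq:transverse}. So the projection $T\to\RR^J$ is onto, and it is bijective because $\dim T=N-n=\#J$. Hence each function $u\mapsto\min_{j\in J_i}u_j$ is linear near $w_J$. This excludes a tie, since lowering one of two tied coordinates would change the minimum while raising it would not.

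(ii) Define $\rho\colon\RR^N\to\RR^P$ by $\rho(u)_i=u_i-u_{j(i)}$. Since $j(i)\notin P$, we have $\rho(\ZZ^N)=\ZZ^P$. By (i), $\Gamma$ coincides with $\ker\rho$ near $w$. Thus $\ker\rho=T$, and $\rho$ is injective on $V$. The system \eqref{eq:binomial} reads $\xi^D=(c_{ij(i)})_{i\in P}$, where $D^\top=\rho\circ E^\top$ is nonsingular. By Section~\ref{subsec:preliminaries}, its zeros are nondegenerate, and their number is
\begin{align*}
[\ZZ^P:\rho(E^\top\ZZ^n)]
&=[\ZZ^P:\rho(V_\ZZ)]\,[\rho(V_\ZZ):\rho(E^\top\ZZ^n)]\\
&=[\ZZ^N:T_\ZZ+V_\ZZ]\,[V_\ZZ:E^\top\ZZ^n]=\mult(w)\deg(\phi_E).
\end{align*}

(iii) We must show that $w\in\Trop^+(A)$ if and only if all $c_{ij(i)}$ are positive. If $z$ solves \eqref{eq:echelon} over $\KK$ and $\val(z_J)$ is close to $w_J$, then by (i) the series $z_i$ and $c_{ij(i)}z_{j(i)}$ have the same leading term. So $w\in\Trop^+(A)$ forces $c_{ij(i)}>0$. Conversely, if these coefficients are positive, then setting $z_J=\tau^u$ with $u\in\QQ^J$ tending to $w_J$ gives positive solutions whose valuations tend to $w$.
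\end{proof}

\subsection{Locating and counting the zeros}\label{subsec:location}
The rows \eqref{eq:echelon} also control the size of the zeros of $G$.

\begin{lemma}[Location of the zeros]\label{lem:location}
There is a compact set $\Omega\subseteq(\CC^*)^n$ such that, for $(A',t)$ near $(A,0)$, every zero of $G$ lies in $t^v\star\Omega$ for some $v\in S$.
\end{lemma}

\begin{proof}
Given a zero $x$, define $u\in\RR^n$ by $|x_k|=t^{u_k}$. Then $z=t^h\star x^E$ satisfies $A'z=0$ and $|z_j|=t^{w(u)_j}$. There are finitely many orders, so it suffices to fix $\prec$ and treat the zeros for which $u$ lies in the polyhedron $\Pi=\{u\in\RR^n\mid{\prec}\text{ sorts }w(u)\}$. On $\Pi$, the function
\[
\delta(u)=\sum_{i\in P}\Big(\min_{j\in J_i}w(u)_j-w(u)_i\Big)
\]
is affine, and its summands are nonnegative. By Lemma~\ref{lem:graph}, its zero set in $\Pi$ is $\Pi\cap S$. This set is convex and finite, so it has at most one point.

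Choose $R>1$ with $\sum_j|c'_{ij}|\leq R$ for all $i\in P$ and all $A'$ near $A$. The triangle inequality in the echelon form of $A'$ gives $|z_i|\leq R\max_{j\in J_i}|z_j|$. Taking logarithms and summing over $i$, we get
\begin{equation}\label{eq:estimate}
|\log t|\;\delta(u)\leq n\log R.
\end{equation}

A nonnegative affine function on a nonempty polyhedron attains its minimum. So if $\Pi\cap S=\emptyset$, then $\delta$ is bounded away from $0$ on $\Pi$, and \eqref{eq:estimate} is impossible for small $t$. If $\Pi\cap S=\{v\}$, then the linear part of $\delta$ is positive at all nonzero points of the cone $\RR_{\geq0}(\Pi-v)$, which is polyhedral and thus closed. Hence $\delta(u)\geq\kappa\|u-v\|$ on $\Pi$ for some $\kappa>0$. By \eqref{eq:estimate}, the point $\xi=t^{-v}\star x$ then satisfies
\[
\big|\log|\xi_k|\big|=|\log t|\,|u_k-v_k|\leq\kappa^{-1}n\log R\qquad(k\in[n]).
\]
These inequalities define a compact subset of $(\CC^*)^n$ that does not depend on $(A',t)$.
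\end{proof}

\begin{theorem}[Root counts for small $t$]\label{thm:count}
For $(A',t)$ near $(A,0)$, the system $G=A'(t^h\star x^E)$ has exactly
\[
\deg(\phi_E)\,\deg\big((V+h)\cap\Trop(A)\big)
\]
zeros, all nondegenerate. If $A$ and $A'$ are real, exactly $\#\big((V+h)\cap\Trop^+(A)\big)$ of them are positive.
\end{theorem}

\begin{proof}
For each $v\in S$, fix an order that sorts $w(v)$. Enlarge the set $\Omega$ of Lemma~\ref{lem:location} so that its interior contains the zeros of the corresponding systems \eqref{eq:binomial}. For small $t$, the sets $t^v\star\Omega$ with $v\in S$ are pairwise disjoint, and together they contain all zeros of $G$.

Let $v\in S$ and $w=w(v)$. Bring $G=0$ into echelon form, substitute $x=t^v\star\xi$, and divide row $i$ by $t^{w_i}$. These steps preserve nondegeneracy and positivity of zeros, and they give
\[
\xi^{E_i}=\sum_{j\in J_i}c'_{ij}\,t^{w_j-w_i}\,\xi^{E_j}\qquad(i\in P).
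\]
By Lemma~\ref{lem:binomial}(i), the exponent $w_j-w_i$ is zero for $j=j(i)$ and positive otherwise. So this system tends to \eqref{eq:binomial} as $(A',t)\to(A,0)$. By perturbation of zeros, its zeros in $\Omega$ are nondegenerate and are counted by Lemma~\ref{lem:binomial}(ii), and in the real case the positive ones are counted by Lemma~\ref{lem:binomial}(iii). Summing over $v\in S$ proves the theorem.
\end{proof}

\subsection{Root bounds for vertical systems}
We now return to $F$ as in \eqref{eq:F}. The next theorem contains \cite[Theorems~3.18 and~3.21]{FHHRST26}.

\begin{theorem}[Complex and positive root counts]\label{thm:main}
Let $(a^*,b^*)\in\mathcal B$ and $W=\rowspan[\,M\mid\id_n\,]$. Let $h\in\RR^r$ be such that $W+(h,\mathbf 0_n)$ meets $\Trop(I^\lin_{a^*,b^*})$ transversely.
\begin{enumerate}[label=(\roman*)]
\item Such vectors $h$ exist, and for each of them
\[
\grc(F)=\deg\big((W+(h,\mathbf 0_n))\cap\Trop(I^\lin_{a^*,b^*})\big)=W\cdot\Trop(I^\lin_{a^*,b^*}).
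\]
\item Suppose that $F$ is real and $(a^*,b^*)\in\RR^m_{>0}\times\RR^d$. For all real $(a,b)$ near $(a^*,b^*)$ and all small $t>0$, the system $F_{a\star\eta(t^h),b}$ has exactly
\[
\#\big((W+(h,\mathbf 0_n))\cap\Trop^+(I^\lin_{a^*,b^*})\big)
\]
positive zeros, all nondegenerate. In particular, $\mrc_{>0}(F)$ is at least this number.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:count} with $A=A_{a^*,b^*}$, $A'=A_{a,b}$ and $E$ from \eqref{eq:AE}, and with the translation $(h,\mathbf 0_n,0)$. Here $\phi_E$ is injective, so it has degree one. By \eqref{eq:scaling} and \eqref{eq:identification}, we obtain (ii) at once.

We also obtain that, for a fixed small $t$ and all complex $(a,b)$ near $(a^*,b^*)$, the number of nondegenerate zeros of $F_{a\star\eta(t^h),b}$ is the degree in (i). The parameters $(a\star\eta(t^h),b)$ fill a Euclidean open set, so this degree is $\grc(F)$. Finally, $W$ projects onto the last $n$ coordinates, so every translate of $W$ has the form $W+(h,\mathbf 0_n)$. This includes the transverse translates that define the intersection number.
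\end{proof}

For $d=0$, a smaller choice of $A$ and $E$ gives \cite[Theorem~3.23]{FHHRST26}.

\begin{theorem}[The purely vertical case]\label{thm:pure}
Let $d=0$, let $M$ have rank $n$, and let $a^*\in\mathcal B$. Put $\nu=\rowspan(M)\cdot\Trop(C_{a^*})$.
\begin{enumerate}[label=(\roman*)]
\item We have $\grc(F)=\deg(\phi_M)\,\nu$, and $\nu$ is the generic root count of $Cy$ on $\im(\phi_M)$.
\item If $C$ is real, then $\mrc_{>0}(F)\leq\nu$. If moreover $a^*\in\RR^m_{>0}$ and $\rowspan(M)+h$ meets $\Trop(C_{a^*})$ transversely, then the conclusions of Theorem~\ref{thm:main}(ii) hold with the number $\#\big((\rowspan(M)+h)\cap\Trop^+(C_{a^*})\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $F_{a\star\eta(t^h)}=C_a(t^h\star x^M)$. As in the previous proof, Theorem~\ref{thm:count} with $A=C_{a^*}$, $A'=C_a$ and $E=M$ gives the formula for $\grc(F)$ and the last assertion of (ii). For every $a$, the unramified covering $\phi_M$ maps the nondegenerate zeros of $F_a$ onto those of $C_ay$ on $\im(\phi_M)$, with fibers of size $\deg(\phi_M)$. This completes (i). Each fiber contains at most one positive point, so $\mrc_{>0}(F)\leq\nu$.
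\end{proof}

\begin{remark}
Generic nondegeneracy \cite[Theorem~3.7]{FHP25}, an input in \cite{FHHRST26}, follows here for square systems. The parameters for which $F$ has a degenerate zero form a constructible set. By the proof of Theorem~\ref{thm:main}, it misses a nonempty Euclidean open set, so it is not Zariski dense. Thus $\grc(F)$ is also the generic number of all zeros.
\end{remark}

\begin{example}[Running example]
For \eqref{eq:running}, take $a^*=(1,1,1,1)$ and $h=(0,0,0,1)$. In the natural order, the echelon form of $C_{a^*}$ is
\[
z_1=\tfrac12z_3,\qquad z_2=2z_3-3z_4.
\]
The tropical condition $w(v)_1=w(v)_3$ gives $v=(-2\theta,\theta)$ and $w(v)=(-4\theta,-\theta,-4\theta,1-3\theta)$. The minimum of the last three entries is attained twice only for $\theta=0$. So $S=\{0\}$, and the intersection is transverse, with $T=\{u_1=u_2=u_3\}$. The binomial system is $\xi_1\xi_2^2=2$, $\xi_1^2\xi_2=\frac12$, whose zeros are $(\zeta/2,2\zeta)$ with $\zeta^3=1$. Hence $\grc(F)=3$, and $F_{(1,1,1,t)}$ has exactly one positive zero for small $t>0$.
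\end{example}

\end{document}
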